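\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Near-Optimal Quantum Search for\\ Complex Zeros of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measurement is constructed whose outcome is a uniformly random zero
of an arbitrary complex polynomial of degree $N$, to accuracy
$\varepsilon$. It requires only $O(\ln^5(N/\varepsilon))$ evaluations
of the modulus of the polynomial, however the zeros are arranged.
Running it coherently gives a quantum search which finds a zero in a
prescribed set, such as the real axis, with about $\sqrt N$
evaluations. This is optimal up to logarithmic factors, and every
classical search needs about $N$ evaluations. For a polynomial with
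few terms, a complex zero is obtained in time polynomial in $\ln N$.
\end{abstract}

\subsection*{Introduction}

The zeros of a polynomial can be made to appear as outcomes of a
measurement. In \cite{weigert}, Weigert converts a polynomial of
degree $N$ with only real zeros into a hermitean companion matrix
\cite{schmeisser}, which he then reads as a spin observable. Measured
in the completely mixed state, it returns each zero with probability
$1/N$. All coefficients have to be processed before the first run, and
a particular zero turns up only after about $N$ runs.

That scheme cannot be extended to general polynomials, even if only
their real zeros are wanted. For example, $x^5-x-1$ has Galois group
$S_5$, so it remains irreducible over the field of numbers expressible
by radicals. A matrix over this field which has the real zero as an
eigenvalue must also have the four nonreal ones, and it cannot be
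hermitean. Later quantum algorithms have applied phase estimation to a
non-hermitean companion matrix, with a stated cost of
$O(\varepsilon^{-1}N\ln N)$ gates for accuracy $\varepsilon$
\cite{tansuwannont}, or have looked for sign changes on a grid
\cite{nghiem}.

Classical methods are stronger. Given the coefficients, all zeros can
be computed in nearly optimal time \cite{pan02}. A cost far below $N$
is conceivable if the polynomial is given by a procedure which
evaluates it. In this setting, Louis and Vempala find the largest zero
with $O(\ln N\ln(1/\varepsilon))$ evaluations, again provided that all
zeros are real \cite{louis}. Pan removes this assumption and finds the
zeros in a region with about $m^2$ evaluations, where $m$ is the number
of zeros in or near the region \cite{pan18}. His estimate of the
distance to the nearest zero takes about $m$ evaluations \cite{pan22}.
Without prior information one has $m=N$. No worst-case bound sublinear
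in $N$ seems to be known for even one zero of a general polynomial.

It will be shown here that Weigert's measurement can be carried out, to
any accuracy, for {\em every} complex polynomial and with a number of
evaluations polylogarithmic in $N$. The waiting time for a particular
zero will then be reduced from $N$ runs to $\sqrt N$, which will be
proved essentially optimal.

\subsection*{The search procedure and its cost}

Let
\begin{equation}
P(z)=\prod_{n=1}^N (z-\zeta_n)\,,\qquad \zeta_n\in\mathbb{C}\,,\quad
|\zeta_n|\le 1\,.
\label{poly}
\end{equation}
Any other known bound on the zeros is reduced to this one by rescaling
$z$. Zeros may coincide or be arbitrarily close, and they are counted
with multiplicity.

Access to $P$ is through a {\em $b$-bit evaluator}. This is a function
$U$, defined at the points $|z|\le 2^b$ whose real and imaginary parts
are multiples of $2^{-b}$, such that
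\begin{equation}
\bigl|\,U(z)-\ln|P(z)|\,\bigr|\le 2^{-b}
\quad\mbox{whenever}\quad \min_n|z-\zeta_n|\ge 2^{-b}\,.
\label{evaluator}
\end{equation}
Its values have $O(b+\ln N)$ binary digits. In other words, $|P(z)|$ is
supplied in floating-point form, and nothing is required very close to
a zero. A {\em query} is one use of $U$ or of the unitary map
$|z\rangle|w\rangle\mapsto|z\rangle|w\oplus U(z)\rangle$. An algorithm
has to work for every evaluator satisfying (\ref{evaluator}).
Throughout, $0<\varepsilon,\eta,\beta<1/2$.

\begin{theorem}[A random zero]
There is a circuit which makes $O(\ln^5(N/\varepsilon\eta))$ queries
with $b=O(\ln(N/\varepsilon\eta))$, uses a number of other gates
polynomial in $\ln(N/\varepsilon\eta)$, and has the following property.
Its measured output $z$ can be coupled to an index $J$, uniformly
distributed on $\{1,\dots,N\}$, so that
$\Pr(|z-\zeta_J|>\varepsilon)\le\eta$. The circuit is a classical
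reversible computation applied to a uniform superposition of bit
strings. Hence it can also be run as a classical randomized algorithm.
\end{theorem}

A {\em target} is a set $\T\subset\mathbb{C}$ together with a
deterministic test which accepts all points within $\varepsilon$ of
$\T$ and rejects all points farther than $2\varepsilon$ from $\T$.

\begin{theorem}[A zero in a given set]
Let $\T$ be a target and $1\le\mu\le N$. There is a quantum algorithm
which makes
\[
O\bigl(\sqrt{N/\mu}\;\ln(1/\beta)\,\ln^5(N/\varepsilon\beta)\bigr)
\]
queries with $b=O(\ln(N/\varepsilon\beta))$ and which, with probability
at least $1-\beta$, satisfies both of the following.
\begin{itemize}
\item[(a)] It returns either `none' or a point which lies within
$\varepsilon$ of a zero and within $2\varepsilon$ of $\T$.
\item[(b)] If $\T$ contains at least $\mu$ zeros, it does not return
`none'.
\end{itemize}
\end{theorem}

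\begin{theorem}[Optimality]
Let $m\ge b+\log_2N$ be a multiple of four which divides $N$. Let $\mu$
be an integer with $1\le\mu\le N/m$, and let $\varepsilon<1/(6N)$. A
quantum algorithm which achieves (a) and (b) for $\T=\mathbb{R}$ and
$\beta=1/3$ needs $\Omega(\sqrt{N/m\mu}\,)$ queries to a $b$-bit
evaluator. A classical randomized algorithm needs $\Omega(N/m\mu)$.
Both bounds hold even if $P$ is known to have real coefficients.
\end{theorem}

For instance, take $N$ a power of two and $\varepsilon=N^{-c}$ with
fixed $c\ge2$. Then $b$ and $m$ can be chosen of order $\ln N$. Up to
powers of $\ln N$, the search for a real zero thus costs $\sqrt N$
quantum queries and $N$ classical ones.

The procedure has three steps. First, the zeros seen through a Gaussian
window are counted from a few values of $|P|$. Second, the window is
moved at random while it shrinks, in such a way that it settles on each
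zero with the same probability. Third, Grover's search \cite{grover} is
applied to the random bits which drive this motion.

A single integer controls all approximations,
\begin{equation}
S=\max\bigl\{S_0,\lceil 10\ln(N/\varepsilon\eta)\rceil\bigr\}\,,
\qquad \kappa=e^{-S/2}\,.
\label{S}
\end{equation}
Thus $N$, $1/\varepsilon$ and $1/\eta$ are at most $e^{S/10}$. Here
$S_0$ is a sufficiently large absolute constant, and all implied
constants are absolute. Random numbers, arithmetic and the values of
$\ln|P|$ will be treated as exact. The Appendix shows that $O(S)$
binary digits suffice.

\subsection*{Counting zeros through a Gaussian window}

The window with centre $z$ and width $\sqrt t$ sees the weighted number
of zeros
\begin{equation}
\rho_t(z)=\sum_{n=1}^N e^{-|z-\zeta_n|^2/t}\,.
\label{rho}
\end{equation}
By Jensen's formula, such a sum is an integral of $\ln|P|$. Tao and Vu
have sampled integrals of this kind at random points to study random
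polynomials \cite{taovu}. Sums over equally spaced points of a circle,
which suppress distant zeros, go back to Sch\"onhage \cite{schonhage}
and are used with random rotations by Pan \cite{pan18,pan22}. What is
needed here, and appears to be new, is an essentially unbiased estimate
with bounded {\em relative} error. Its cost must not grow with the
number of zeros in the window, and no zero-free annulus may be assumed.

Put $L=48S$, $h=\sqrt S/L$ and $q=200S^2$. Draw $u\in[0,1)$ and
$\theta\in[0,2\pi)$ uniformly and independently, and let $r_l=(l+u)h$
for $l=0,\dots,L-1$. With
\[
A(r)=\frac1q\sum_{j=1}^{q}
\ln\bigl|P\bigl(z+\sqrt t\,r\,e^{\ii(\theta+2\pi j/q)}\bigr)\bigr|\,,
\qquad v(r)=4r(r^2-1)e^{-r^2},
\]
define the {\em counter} at $(z,t)$ as
\begin{equation}
X=h\sum_{l=0}^{L-1}v(r_l)\,\bigl[A(r_l)-A(1)\bigr]\,.
\label{counter}
\end{equation}
It uses $(L+1)q=O(S^3)$ values of $\ln|P|$.

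\begin{lemma}
For every $z$ and $t>0$ there is an event $B$, called failure of the
counter, with $\Pr(B)\le e^{-3S/2}$ and
\begin{eqnarray}
|X-\rho_t(z)|&\le&\tfrac12\,\rho_t(z)+\kappa\quad\mbox{outside }B\,,
\label{relative}\\
\bigl|\,\E[X\,1_{B^c}]-\rho_t(z)\bigr|&\le&\kappa\,.
\label{bias}
\end{eqnarray}
\end{lemma}

The proof uses an elementary property of the nodes $r_l$. There is one
uniformly distributed node in each of the $L$ cells of length $h$ which
make up $[0,\sqrt S]$. Therefore,
\begin{equation}
\E\Bigl[h\sum_l f(r_l)\Bigr]=\int_0^{\sqrt S}\! f\,dr\,,\qquad
\Bigl|h\sum_l f(r_l)-\int_0^{\sqrt S}\! f\,dr\Bigr|\le h\,V(f)\,,
\label{quadrature}
\end{equation}
where $V(f)$ is the total variation of $f$ on this interval. If $f$ is
nonnegative and unimodal, in particular if it is log-concave, then
$V(f)\le2\max f$. Write $\rho=\rho_t(z)$. The argument has four parts.

\begin{enumerate}
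\item[($\imath$)] {\em Separation of radius and angle:}
Let $\xi_n=(\zeta_n-z)/\sqrt t$ and $\sigma_n=|\xi_n|$. The identity
$\prod_j|xe^{2\pi\ii j/q}-\xi|=|x^q-\xi^q|$ gives
\[
A(r)=N\ln\sqrt t+\sum_n\Bigl[\ln\max(r,\sigma_n)
+\frac1q\ln|1-y_n(r)|\Bigr]\,.
\]
Here $y_n(r)$ is $(\xi_n/re^{\ii\theta})^q$ if $\sigma_n\le r$, and the
reciprocal of this number otherwise. Thus $|y_n(r)|\le1$, and a nonzero
$y_n(r)$ has a uniformly distributed phase for fixed $r$. It follows
that $X=D+R$, with
\begin{eqnarray*}
D&=&\sum_n h\sum_l F_{\sigma_n}(r_l)\,,\qquad
F_\sigma(r)=v(r)\ln\frac{\max(r,\sigma)}{\max(1,\sigma)}\ge0\,,\\
R&=&\frac hq\sum_n\sum_l v(r_l)
\bigl[\ln|1-y_n(r_l)|-\ln|1-y_n(1)|\bigr]\,.
\end{eqnarray*}

\item[($\imath\imath$)] {\em The radial part:}
Since $v=-(2r^2e^{-r^2})'$, integration by parts yields
\[
\int_0^\infty F_\sigma\,dr=\int_\sigma^\infty 2re^{-r^2}dr
=e^{-\sigma^2}.
\]
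For $r\ge\sqrt S$ one has $F_\sigma\le v\ln r$, so this range
contributes $O(S^2e^{-S})$.

The function $F_\sigma$ consists of at most two humps. The first is
present if $\sigma<1$. It lies in $[0,1]$ and equals
\[
4(1-r^2)\,e^{-r^2}\min\{r\ln(1/r),\,r\ln(1/\sigma)\}\,.
\]
It is log-concave, with height at most $4/e\le4e^{-\sigma^2}$. The
second lies to the right of $\sigma_*=\max(1,\sigma)$ and is also
log-concave. With $d=r^2-\sigma_*^2$ it obeys, for $r\le\sqrt S$,
\[
2r(r^2-1)e^{-r^2}\ln\frac{r^2}{\sigma_*^2}
\le 2r\,d(1+d)e^{-d}\,e^{-\sigma_*^2}\le2\sqrt S\,e^{-\sigma^2}.
\]
This uses $\ln(r^2/\sigma_*^2)\le d/\sigma_*^2$, together with
$r^2-1\le\sigma_*^2(1+d)$ and $d(1+d)\le e^d$. Consequently,
$hV(F_\sigma)\le12h\sqrt S\,e^{-\sigma^2}=e^{-\sigma^2}/4$. Summing
(\ref{quadrature}) over the zeros gives $0\le D\le2N$ and
\begin{equation}
|D-\rho|\le\frac\rho4+O(NS^2e^{-S})\,,\qquad
|\E D-\rho|=O(NS^2e^{-S})\,.
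\label{D}
\end{equation}

\item[($\imath\imath\imath$)] {\em The angular part:}
Let $B$ be the event that $u<e^{-2S}$, or that $|1-y_n(r)|<e^{-2S}$ for
some $n$ and some $r\in\{1,r_0,\dots,r_{L-1}\}$. A number with uniform
phase lies within $\delta<1$ of the point $1$ with probability at most
$\delta$. Hence $\Pr(B)\le(1+N(L+1))e^{-2S}\le e^{-3S/2}$. Outside $B$,
treating $|y|\le1/2$ and $|y|>1/2$ separately, one finds
\begin{equation}
\bigl|\ln|1-y|\bigr|\le4S\,|y|
\label{logy}
\end{equation}
for every $y=y_n(r)$ which occurs in $R$.

Put $\bar\sigma_n=\min(\sigma_n,\sqrt S)$. The central estimate is
\begin{equation}
e^{-r^2}|y_n(r)|\le e^{-\bar\sigma_n^2}\,e^{-|r^2-\bar\sigma_n^2|}\,,
\qquad 0<r\le\sqrt S\,.
\label{key}
\end{equation}
It ties the error caused by a zero to the weight of that zero in
(\ref{rho}). For $r\ge\bar\sigma_n$ it follows from $|y_n|\le1$. For
$r<\bar\sigma_n$ it follows from
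\[
|y_n(r)|\le(r^2/\bar\sigma_n^2)^{q/2}
\le e^{-(q/2)(1-r^2/\bar\sigma_n^2)}\le e^{-2(\bar\sigma_n^2-r^2)},
\]
because $q\ge4S\ge4\bar\sigma_n^2$.

On $[0,\sqrt S]$, the function $re^{-|r^2-\bar\sigma_n^2|}$ is
unimodal, with integral at most $1$ and height at most $\sqrt S$. Using
$|r^2-1|\le S$, (\ref{key}) and (\ref{quadrature}), one obtains
\[
h\sum_l|v(r_l)|\,|y_n(r_l)|\le4S(1+2h\sqrt S)\,e^{-\bar\sigma_n^2}
\le8S\,e^{-\bar\sigma_n^2}.
\]
The function $|v|$ has integral $4/e$ and consists of two log-concave
humps of height at most $4$. Thus
\begin{equation}
h\sum_l|v(r_l)|\le4/e+16h\le2\,.
\label{weights}
\end{equation}
Finally, (\ref{key}) gives $|y_n(1)|\le e\cdot e^{-\bar\sigma_n^2}$.
Together with (\ref{logy}), these bounds show that, outside $B$,
\begin{equation}
|R|\le\frac{4S}{q}\,(8S+2e)\sum_ne^{-\bar\sigma_n^2}
\le\frac15\,\bigl(\rho+Ne^{-S}\bigr)\,.
\label{R}
\end{equation}
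Since $N\le e^{S/10}$, (\ref{D}) and (\ref{R}) imply (\ref{relative}).

\item[($\imath v$)] {\em The mean value:}
If $|y|\le1$ is fixed and the phase of $y$ is uniform, the Fourier
series $\ln|1-y|=-\mathrm{Re}\sum_{j\ge1}y^j/j$ has mean zero and mean
square at most $\pi^2/12<1$. Hence $\E R=0$, and
$(\E R^2)^{1/2}\le4N/q\le N$ by (\ref{weights}). It follows that
$\E X=\E D$ and $(\E X^2)^{1/2}\le3N$. The Cauchy--Schwarz inequality
gives $|\E[X1_B]|\le3Ne^{-3S/4}$. Combined with (\ref{D}), this proves
(\ref{bias}), and with it Lemma 1.
\end{enumerate}

\subsection*{Drawing a zero at random}

Let $G$ denote a complex Gaussian variable with density
$e^{-|g|^2}/\pi$. If $J$ is uniform and independent of $G$, then
$\zeta_J+\sqrt t\,G$ has density $\rho_t/(\pi tN)$. This density hardly
depends on $P$ for large $t$, and it concentrates on the zeros for
small $t$. One should therefore run a diffusion backwards.

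That idea is borrowed. Sampling by means of approximate counting is due
to Jerrum, Valiant and Vazirani \cite{jvv}, and reversed diffusions are
standard in generative modelling \cite{sohl}. Their simulation to high
accuracy from unbiased estimates is developed in \cite{chen,batista}.
The version required here will be proved in full.

Put $K=S^2$ and
\[
t_k=e^{S/2}(1-1/S)^k\,,\qquad k=0,\dots,K\,,
\]
so that $t_k-t_{k+1}=t_k/S$ and $e^{-S}\le t_K\le e^{-S/2}$. Every
counter below uses fresh random numbers.

\begin{enumerate}
\item[($\imath$)] {\em Initial point:}
Draw $z_0=\sqrt{t_0}\,G$. Then carry out ($\imath\imath$) and
($\imath\imath\imath$) for $k=0,\dots,K-1$.

\item[($\imath\imath$)] {\em Calibration:}
Run the counter at $(z_k,t_k)$, with result $X$, and set
$M=30\max(X,\kappa)$.

\item[($\imath\imath\imath$)] {\em Trials:}
Draw $g\in\mathbb{C}$ with density $e^{-|g|^2/2}/2\pi$, and put
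$z'=z_k+\sqrt{t_k/S}\,g$. Run the counter at $(z',t_{k+1})$, with
result $X'$. Accept $z'$ with probability $e^{-|g|^2/2}X'/M$, cut off
to the interval $[0,1]$. Repeat until a point is accepted, and call it
$z_{k+1}$.

\item[($\imath v$)] {\em Output:}
Return $z_K$. If it has not been reached after a total of $800K$
trials, stop and return $0$.
\end{enumerate}

At most $801K$ counters are run, which amounts to $O(S^5)$ queries.

The procedure will be compared with an exact process. With independent
copies $G_k$ of $G$, let
\[
Z_K=\zeta_J+\sqrt{t_K}\,G_K\,,\qquad Z_k=Z_{k+1}+\sqrt{t_k/S}\,G_k\,.
\]
Then $Z_k-\zeta_J$ is distributed as $\sqrt{t_k}\,G$. The sequence
$Z_0,\dots,Z_K$ is a Markov chain, being the reversal of one. Given
$Z_k=z$, write $Z_{k+1}=z+\sqrt{t_k/S}\,g$. By Bayes' rule, $g$ has the
probability density
\begin{equation}
\frac{e^{-|g|^2}\rho'(g)}{\pi(1-1/S)\,\rho}\,,\qquad
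\rho=\rho_{t_k}(z)\,,\quad
\rho'(g)=\rho_{t_{k+1}}\bigl(z+\sqrt{t_k/S}\,g\bigr)\,.
\label{kernel}
\end{equation}
Call step $k$ {\em regular} if $\rho_{t_k}(z_k)\ge e^{-S/4}$ and the
counter used for calibration does not fail.

\begin{lemma}
Fix $z_k=z$ and $M$ in a regular step. Each trial is accepted with
probability at least $1/200$, and the law of the accepted $g$ is within
$100\,e^{-S/4}$ of (\ref{kernel}) in total variation.
\end{lemma}

To see this, note first that (\ref{relative}) and $\kappa\le\rho/10$
give $12\rho\le M\le48\rho$. Next, let
$\bar\sigma_n=\min(|z-\zeta_n|/\sqrt{t_k},\sqrt S)$. Since
$t_{k+1}<t_k$,
\[
\frac{|z'-\zeta_n|^2}{t_{k+1}}\ge
\bigl(\max\{0,\,\bar\sigma_n-|g|/\sqrt S\}\bigr)^2
\ge\bar\sigma_n^2-2|g|\,.
\]
Summation over $n$ gives $\rho'(g)\le e^{2|g|}(\rho+Ne^{-S})$. Now use
$2|g|-|g|^2/2\le2$ and (\ref{relative}). Unless the counter in the
trial fails,
\[
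-\kappa\le e^{-|g|^2/2}X'\le\tfrac32e^2\bigl(\rho+Ne^{-S}\bigr)+\kappa
\le12\rho\le M\,.
\]
In that case the cut-off at $1$ has no effect, and the cut-off at $0$
changes the acceptance probability by at most $\kappa/M$. By
(\ref{bias}), the probability $\alpha(g)$ of accepting a given $g$
satisfies
\[
\Bigl|\alpha(g)-\frac{e^{-|g|^2/2}\rho'(g)}{M}\Bigr|
\le\frac{2\kappa}{M}+e^{-3S/2}\le e^{-S/4}\,.
\]
The density for drawing and accepting $g$ is therefore within
$e^{-S/4}$, in the $L^1$ norm, of $e^{-|g|^2}\rho'(g)/2\pi M$. The
latter is (\ref{kernel}) multiplied by $(1-1/S)\rho/2M\ge1/100$.
Integrating gives the first claim of the lemma, and normalizing gives
the second.

Theorem 1 now follows by coupling. Ignore the limit on the number of
trials for the moment. As $|\zeta_J|\le1$, the laws of $z_0$ and $Z_0$
differ by at most $t_0^{-1/2}=e^{-S/4}$ in total variation. Moreover,
\[
\Pr\bigl(\rho_{t_k}(Z_k)<e^{-S/4}\bigr)
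\le\Pr\bigl(|G|^2>S/4\bigr)=e^{-S/4}\,.
\]
Whenever $z_k=Z_k$ and step $k$ is regular, Lemma 2 allows one to
arrange $z_{k+1}=Z_{k+1}$ except with probability $100\,e^{-S/4}$.
Hence all steps are regular and $z_K=Z_K$, except with probability
$O(Ke^{-S/4})$. The index $J$ is adjoined according to its conditional
law given $Z_K$.

The probability that $K$ regular steps take more than $800K$ trials is
at most that of fewer than $K$ successes in $800K$ independent attempts
with success probability $1/200$. By Chernoff's bound this is at most
$e^{-K}$. Finally,
\[
|Z_K-\zeta_J|\le\sqrt{St_K}\le\sqrt S\,e^{-S/4}\le\varepsilon/2
\]
except with probability $e^{-S}$. The Appendix shows that rounding
moves the output by at most $\varepsilon/2$, except with probability
$e^{-S}$. All exceptional probabilities add up to
$O(S^2e^{-S/4})\le e^{-S/10}\le\eta$.

After rounding, the output is a function $z(\omega)$ of a string
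$\omega$ of $O(S^3)$ uniform random bits. Computing it reversibly on
the uniform superposition of all strings prepares a state proportional
to
\begin{equation}
\sum_\omega|\omega\rangle\,|z(\omega)\rangle\,.
\label{state}
\end{equation}
A measurement of the second register has the distribution claimed in
Theorem 1. This register takes the place of the spin in \cite{weigert}.

\subsection*{Quantum search among the zeros}

The following facts about Grover's iteration are taken from
\cite{bbht}. Suppose that a fraction $p=\sin^2\varphi$ of all strings
is marked. After $j$ iterations, a measurement gives a marked string
with probability $\sin^2((2j+1)\varphi)$, all marked strings being
equally likely. If $j$ is uniform on $\{0,\dots,T-1\}$ and
$T\ge1/\sin2\varphi$, the overall probability of a marked string is at
least $1/4$.

To prove Theorem 2, set
\[
T=\bigl\lceil\sqrt{2N/\mu}\,\bigr\rceil\,,\qquad
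\ell=\lceil4\ln(2/\beta)\rceil\,,\qquad \eta=\frac{\beta}{30N\ell}\,.
\]
Append one more bit to $\omega$. Mark a string if this bit is $1$ and
the test of the target accepts $z(\omega)$. One Grover iteration then
costs $O(S^5)$ queries, with $S=O(\ln(N/\varepsilon\beta))$. Perform
$\ell$ independent rounds, each consisting of a uniformly random number
$j<T$ of iterations followed by a measurement. Return $z(\omega)$ for
the first marked string found, and `none' if there is no such string.
The number of queries is as stated.

Suppose that $\T$ contains at least $\mu$ zeros. Theorem 1 gives
\[
\frac12\ge p\ge\frac12\Bigl(\frac\mu N-\eta\Bigr)\ge\frac{\mu}{4N}\,,
\]
so that $\sin2\varphi\ge\sqrt{2p}\ge1/T$. The answer is then `none'
with probability at most $(3/4)^\ell\le\beta/2$, which settles (b).

For (a), one has to check that the rare errors of the sampling
procedure are not amplified too much. Strings for which $z(\omega)$ is
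farther than $\varepsilon$ from every zero form a fraction at most
$\eta$. One round multiplies the probability of each marked string by
\[
\frac{\sin^2((2j+1)\varphi)}{\sin^2\varphi}\le(2j+1)^2\le15N\,.
\]
An erroneous point is thus returned with probability at most
$15N\ell\eta=\beta/2$. Every point returned has passed the test, so it
lies within $2\varepsilon$ of $\T$. This proves Theorem 2.

Two choices of target deserve mention.
\begin{itemize}
\item {\em Real zeros:} Take $\T=\mathbb{R}$ and $\mu=1$. If the
nonreal zeros are farther than $3\varepsilon$ from the axis, the search
decides whether $P$ has a real zero and, if so, finds one. No change of
sign is needed, and the cost depends only logarithmically on
$\varepsilon$.
\item {\em The rightmost zero:} Let
$\gamma=\max_n\mathrm{Re}\,\zeta_n$, and take
$\T=\{\mathrm{Re}\,z\ge x\}$ with $\mu=1$. The answer `none' implies
$\gamma<x$, and any other answer implies $\gamma\ge x-3\varepsilon$.
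Bisection confines $\gamma$ to an interval of length $7\varepsilon$
after $O(\ln(1/\varepsilon))$ searches, whose failure probabilities
add. The sign of $\gamma$ determines Hurwitz stability, whose quantum
query complexity is also the subject of \cite{fitzsimmons}.
\end{itemize}

\subsection*{Optimality of the search}

Theorem 3 is obtained by hiding one bit in each of $W=N/m$ small
clusters of zeros. Let $c_j=(j-\frac12)/W-\frac12$ and $a=1/(4W)$. For
$x\in\{0,1\}^W$, define
\begin{equation}
P_x(z)=\prod_{j=1}^W\bigl[(z-c_j)^m+(-1)^{x_j}a^m\bigr]\,.
\label{hard}
\end{equation}
This polynomial has real coefficients and is of the form (\ref{poly}).
If $x_j=1$, the $j$th factor has the real zeros $c_j\pm a$. If $x_j=0$,
all its zeros are at a distance of at least
\[
a\sin(\pi/m)\ge2a/m=1/(2N)>3\varepsilon
\]
from the real axis. An algorithm satisfying (a) and (b) must therefore
answer `none' if $x=0$, and it must return a point if $x$ contains at
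least $\mu$ ones.

Given $z$, let $c_{j(z)}$ be the nearest centre, with ties broken in a
fixed way. Every other centre is at a distance of at least $2a$, so its
factor in (\ref{hard}) equals $(z-c_j)^m(1+\delta_j)$ with
$|\delta_j|\le2^{-m}$. Dropping all these $\delta_j$ changes
$\ln|P_x(z)|$ by at most $2W2^{-m}\le2^{-b-1}$. Rounding the result to
a multiple of $2^{-b}$, and truncating it near the zeros, gives a
$b$-bit evaluator whose value at $z$ depends on $x$ only through the
bit $x_{j(z)}$. A query to this evaluator can be simulated by two
queries to the bits of $x$, one to fetch the bit and one to erase it.

Now take any string of $w=\lfloor W/\mu\rfloor$ bits, repeat each bit
$\mu$ times, and pad with zeros to obtain $x$. The algorithm then
decides whether the original string contains a one. With error
probability at most $1/3$, this requires $\Omega(\sqrt w)$ quantum
queries \cite{bbbv} and $\Omega(w)$ classical ones. As $w\ge N/(2m\mu)$,
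Theorem 3 follows. The same argument applies, with $m$ larger by a
constant, if the evaluator also supplies the phase of $P(z)$ to $b$
bits.

\subsection*{Polynomials with few terms}

Bounds on queries become bounds on time when $P$ is cheap to evaluate.
For polynomials with few terms, fast algorithms are known for the real
zeros \cite{sagraloff,jindal}. Finding a {\em complex} zero has been
taken as the defining problem of a class of total search problems,
called SFTA, in work on quantum satisfiability \cite{aldi}.

\begin{corollary}
Let $P(z)=\sum_{j=1}^s p_jz^{n_j}$ have degree $N$, and let the real
and imaginary parts of the $p_j$ be ratios of $\tau$-bit integers. No
bound on the zeros is assumed. A random zero in the sense of Theorem 1
can be drawn by a classical algorithm in time polynomial in $s$, $\tau$
and $\ln(N/\varepsilon\eta)$. The search of Theorem 2 takes
$\sqrt{N/\mu}$ times a polynomial in $s$, $\tau$ and
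$\ln(N/\varepsilon\beta)$ gates and calls to the test.
\end{corollary}

By Cauchy's bound, the zeros have modulus $2^{O(\tau)}$. Rescaling by a
power of two and normalizing bring $P$ into the form (\ref{poly}) and
increase $\ln(1/\varepsilon)$ by $O(\tau)$. The new coefficients are
handled in floating-point form. To construct an evaluator, one has to
bound the cancellation among the $s$ terms.

Let $|z|\le2^b$ be at a distance of at least $2^{-b}$ from the zeros,
and put $\vartheta=2^{-2b}/(sN)$. The points $ze^{\ii l\vartheta}$,
$0\le l<s$, lie within $2^{-b}/N$ of $z$. Comparing the linear factors
gives
\[
|P(ze^{\ii l\vartheta})|\le(1+1/N)^N|P(z)|\le e\,|P(z)|\,.
\]
On the other hand, $P(ze^{\ii l\vartheta})=\sum_jp_jz^{n_j}\lambda_j^l$,
where the numbers $\lambda_j=e^{\ii n_j\vartheta}$ are at least
$2\vartheta/\pi$ apart. Write the Lagrange polynomial
$\prod_{j'\ne j}(\lambda-\lambda_{j'})/(\lambda_j-\lambda_{j'})$ as
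$\sum_lC_{jl}\lambda^l$. Then $\sum_l|C_{jl}|\le(\pi/\vartheta)^{s-1}$,
and
\[
|p_jz^{n_j}|=\Bigl|\sum_lC_{jl}\,P(ze^{\ii l\vartheta})\Bigr|
\le e\,(\pi/\vartheta)^{s-1}\,|P(z)|\,.
\]
To meet (\ref{evaluator}), it is thus enough to compute each term with
$O(s(b+\ln N))$ significant digits. Repeated squaring does this in
polynomial time, which proves the corollary.

The problem posed in \cite{aldi} asks for an approximate zero of a
monic sparse polynomial in the disc $|z|\le1+2\ln N/N$. Suppose that
the coefficients have modulus at most $N$ and that $N$ is large.
Landau's inequality,
$\prod_n\max(1,|\zeta_n|)\le(\sum_j|p_j|^2)^{1/2}$, gives
$\sum_n\ln\max(1,|\zeta_n|)\le1.6\ln N$. A zero of modulus greater than
$1+1.9\ln N/N$ contributes at least $1.8\ln N/N$ to this sum. Hence at
least one ninth of the zeros have modulus at most $1+1.9\ln N/N$. Since
$|P'|\le N^5$ on the disc, sampling with accuracy $\varepsilon/N^5$ and
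$\eta=1/100$ yields, with probability at least $1/10$, a point of the
disc which is within $\varepsilon$ of a zero and has
$|P(z)|\le\varepsilon$. Repeating until the sample falls in the disc
solves the problem, for such coefficients, in randomized polynomial
time with bounded error.

\subsection*{Conclusions}

A single measurement can deliver a uniformly random zero of any complex
polynomial, at a cost in evaluations which is polylogarithmic in the
degree and in the inverse accuracy. Neither a companion matrix nor any
separation of the zeros is required. This part of the task needs no
quantum mechanics, since the superposition in (\ref{state}) may be
replaced by coin tosses.

The quantum advantage appears when a particular zero is wanted. About
$\sqrt N$ evaluations are then necessary and sufficient, against about
$N$ for any classical method.

These statements concern approximate zeros, and the lower bounds concern
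evaluations of finite precision. The savings in time are real for
polynomials which can be evaluated quickly. For a general list of $N+1$
coefficients each evaluation costs at least $N$ operations, and no gain
in time over \cite{pan02} is claimed. The fifth power of the logarithm
has not been optimized.

\subsection*{Appendix: Finite precision}

The exact sampling procedure can be driven by $O(S^2)$ independent
variables uniform on $[0,1]$. Two are used for each Gaussian, whose
squared modulus is a multiple of the logarithm of one of them, two for
each counter, and one for each decision to accept. The rounded
procedure uses the first $b=CS$ binary digits of the same variables.
It does all arithmetic to $b$ binary places and queries a $b$-bit
evaluator. Here $C$ is a large constant, on which the constants implied
below do not depend.

Exclude the events that a counter of the exact run fails or that one of
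the uniform variables is within $e^{-2S}$ of $0$ or $1$. Their total
probability is $O(S^2e^{-3S/2})$. All Gaussians then have modulus
$O(\sqrt S)$, and all query points have modulus $e^{O(S)}$. The query
points also stay away from the zeros. Indeed, a point $z+\sqrt t\,x$
with $|x|=r$ satisfies
\[
|x-\xi_n|\ge\frac{|x^q-\xi_n^q|}{q\max(r,\sigma_n)^{q-1}}
\ge\frac{r\,|1-y_n(r)|}{q}\ge\frac{h\,e^{-4S}}{q}\,.
\]
Since $t\ge e^{-S}$, its distance from every zero is at least
$e^{-5S}$. Within half that distance of the point, the gradient of
$\ln|P|$ is bounded by $2Ne^{5S}$, and (\ref{evaluator}) applies.

The query points depend on the values of $P$ only through the decisions
to accept. As long as both runs have made the same decisions, their
points are the same explicit functions of the uniform variables, with
derivatives of size $e^{O(S)}$. They therefore agree to within
$e^{O(S)}2^{-b}$. By the gradient bound and (\ref{weights}), so do the
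results of the counters. These are at most $2N$ in modulus in the exact
run, and $M\ge30\kappa$, so the acceptance probabilities also agree to
within $e^{O(S)}2^{-b}$.

A first disagreement between the runs thus requires a uniform variable
to fall within $e^{O(S)}2^{-b}$ of its threshold in the exact run.
There are $O(S^2)$ decisions. For $C$ large enough, the two runs make
the same decisions and their outputs differ by at most $\varepsilon/2$,
except with total probability $e^{-S}$. The rounded procedure uses
$O(S^3)$ random bits and a number of bit operations polynomial in $S$.

\end{document}
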